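\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Classification of minimal non-nilpotent semigroups]{A classification of the finite semigroups that are minimal for not being Malcev nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to isomorphism the finite semigroups that are not Malcev nilpotent although all their proper subsemigroups and proper Rees factors are. Jespers and Shahzamanian found necessary conditions and left open which of the semigroups satisfying them are minimal. We also determine the exact number of generators, and we show that every finite nilpotent semigroup embeds in a minimal non-nilpotent one.
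\end{abstract}

\maketitle

\section{Introduction}

A \emph{Schmidt group} is a finite non-nilpotent group whose proper subgroups are all nilpotent. These groups were first studied in \cite{Schmidt}. They are two-generated, and they are known up to isomorphism (see \cite{BER}). This paper is about the corresponding problem for semigroups.

Given elements $x,y,z_1,z_2,\ldots$ of a semigroup, put
$$\lambda_0=x,\quad \rho_0=y,\quad \lambda_{i}=\lambda_{i-1}z_i\rho_{i-1},\quad \rho_{i}=\rho_{i-1}z_i\lambda_{i-1}.$$
A semigroup $S$ is \emph{nilpotent} (in the sense of Malcev) if there is an $n$ such that $\lambda_n=\rho_n$ for all $x,y\in S$ and $z_i\in S^1$. For groups this is the usual notion \cite{Malcev,NT}. It is inherited by subsemigroups, homomorphic images and finite direct products. A finite non-nilpotent semigroup $S$ is \emph{minimal non-nilpotent} if its proper subsemigroups, and its Rees factors $S/I$ with $\abs{I}>1$, are nilpotent.

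Jespers and Shahzamanian \cite[Theorem 4.1]{JS} proved that such a semigroup is a Schmidt group or has one of five types $U_1,\ldots,U_5$. Here $U_1$ and $U_2$ are the right zero and left zero semigroups of order two. A semigroup of one of the other types is the union of a Brandt ideal $M$ over a nilpotent group and a two-generated subsemigroup $T$, and in the minimal case four elements generate it. These conditions are not sufficient, and \cite{JS} poses the problem of deciding which unions $M\cup T$ are minimal. Almeida and Shahzamanian \cite{AS} later proved that the pseudovariety of finite nilpotent semigroups has rank $4$, so that four generators are sometimes needed. Further criteria for nilpotency are given in \cite{AKS}. To our knowledge the problem from \cite{JS} has remained open.

Our main result (Theorem~\ref{main}) solves it. We give necessary and sufficient conditions, and we decide when two of the resulting semigroups are isomorphic. Type $U_3$ reduces to an explicit family with two integer parameters. The minimal semigroups of types $U_4$ and $U_5$ correspond to pairs consisting of a weighted graph, subject to two combinatorial conditions, and a nilpotent semigroup that covers the graph. With one exception, these graphs consist of a strongly connected part and at most two further vertices. It follows that three generators suffice, except for exactly one semigroup of each order $16m+3$, $m\geq 1$. We also obtain the excluded divisors for nilpotency (Corollary~\ref{divisors}).

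The classification thus has a nilpotent semigroup among its parameters, and this cannot be avoided. By Theorem~\ref{universal}, \emph{every} finite nilpotent semigroup embeds in a minimal non-nilpotent one, and the nilpotent group underlying $M$ can be prescribed at the same time. In contrast, the proper subgroups of a Schmidt group have class at most two.

We use the terminology of \cite{CP} and write $\theta$ for a zero element. Let $V$ be a finite set and $H$ a finite monoid, to which we adjoin a new zero $\theta$. By $\Mon_V(H)$ we denote the semigroup of $V\times V$ matrices over $H\cup\{\theta\}$ with at most one nonzero entry in each row and each column. A matrix $s$ acts on the right of $V$ as a partial injection: $i\cdot s=j$ if $s_{ij}\neq\theta$. Its \emph{rank} is the number of its nonzero entries, and $(h;i,j)$ is the matrix whose only nonzero entry is $h$, in position $(i,j)$. For a group $G$, the matrices of rank at most one form the Brandt semigroup $B_V(G)\cong\mathcal{M}^0(G,n,n;I_n)$, where $n=\abs{V}$. Throughout, $A=\{a,b\}$ is a two-letter alphabet.

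Section 2 gives a criterion for minimality in terms of the action on a Brandt ideal. Section 3 analyses the two cases that arise. Section 4 contains the main results and examples. The proofs do not rely on the classification in \cite{JS}.

\section{Basic properties of minimal non-nilpotent semigroups}

We shall use the following test \cite[Lemma 2.2]{JSgraph}.

\begin{lem}\label{witness}
A finite semigroup $S$ is non-nilpotent if and only if there are $r\geq 1$, distinct $x,y\in S$ and $z_1,\ldots,z_r\in S^1$ with $\lambda_r=x$ and $\rho_r=y$.
\end{lem}

We call these data a \emph{witness}. We always continue the $z_i$ periodically, so that the sequence $(\lambda_i,\rho_i)$ is periodic. Both $\lambda_i$ and $\rho_i$ are multiples of $\lambda_{i-1}$ and of $\rho_{i-1}$. Hence all these elements lie in one $\mathcal{J}$-class, and none is zero. This class is regular, because it contains $xz_1$, $y$ and their product. In particular, $S$ is nilpotent if it has an ideal $I$ such that $I^k=\{\theta\}$ for some $k$ and $S/I$ is commutative.

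Suppose that $M=B_V(G)$ is an ideal of a finite semigroup $S$, and put $e_i=(1;i,i)$. For $s\in S$ define a matrix $\mu(s)$ by $\mu(s)_{ij}=g$ if $e_ise_j=(g;i,j)$, and $\mu(s)_{ij}=\theta$ if $e_ise_j=\theta$. As $e_is$ and $se_j$ belong to $M$, we have $\mu(s)\in\Mon_V(G)$. If $e_is=(g;i,j)$, then $e_iste_k=(e_ise_j)(e_jte_k)$. It follows that
$$\mu:S\longrightarrow\Mon_V(G)$$
is a homomorphism. It is the identity on $M$, so $xs=x\mu(s)$ and $sx=\mu(s)x$ for $x\in M$. Through $\mu$, the semigroup $S$ acts on $V$. This representation combines the maps $\Gamma$ and $\Psi$ of \cite{JS}, with the action written on the other side.

We call $S$ an \emph{extension} (of $M$) if $G$ and $S/M$ are nilpotent and $\mu(s)\neq\theta$ for all $s\neq\theta$. In an extension every nonzero ideal meets $M\setminus\{\theta\}$ and so contains $M$. Thus $M$ is the least nonzero ideal, and all proper Rees factors are nilpotent.

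The next two lemmas are essentially contained in \cite[Section 2]{JS}; see also \cite[Section 3]{AKS}. We prove them in the form that we need.

\begin{lem}\label{reduction}
A minimal non-nilpotent semigroup $S$ is a Schmidt group, is isomorphic to $U_1$ or $U_2$, or is an extension.
\end{lem}

\begin{proof}
Exclude the first two possibilities. Then the subgroups of $S$ are nilpotent. Also, no two distinct idempotents are $\mathcal{R}$- or $\mathcal{L}$-related, as they would form a copy of $U_1$ or $U_2$. Take a witness, let $J$ be the $\mathcal{J}$-class of $x$ and $y$, and let $I=\{s\in S\mid x\notin S^1sS^1\}$.

If $I$ is empty, then $J$ is the minimal ideal, and it is a group with identity $e$, say. Replacing each $z_i$ by $ez_ie$ gives a witness in $J$, which is impossible. So $I$ is an ideal. The witness survives in $S/I$, and hence $I=\{\theta\}$. Therefore $M=J\cup\{\theta\}$ is a completely $0$-simple inverse ideal, that is, $M\cong B_V(G)$. The group $G$ and the factor $S/M$ are nilpotent. If $s\neq\theta$, then $x\in S^1sS^1$ and $x\in MxM$. So $MsM\neq\{\theta\}$, and thus $\mu(s)\neq\theta$.
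\end{proof}

Let a semigroup act on $V$ by partial injections. A \emph{crossing} is a tuple $(s,t;p,p',q,q')$ of two elements and four points of $V$ such that $p\neq p'$ and
$$p\cdot s=q,\quad p'\cdot s=q',\qquad p\cdot t=q',\quad p'\cdot t=q.$$
We then write $P=\{p,p'\}$ and $Q=\{q,q'\}$; these sets may intersect. So $s$ and $t$ induce the two bijections from $P$ to $Q$. They are distinct and have rank at least two. A \emph{swap} is an element $u$ that interchanges two distinct points $p,p'$. It gives the crossing $(u^2,u;p,p',p,p')$.

Given a crossing, suppose that $q\cdot x=p$ and $q'\cdot y=p'$, and take $z_1,z_2,\ldots$ to be $t,s,t,s,\ldots$. By induction,
\begin{equation}\label{alternate}
(q\cdot\lambda_i,\;q'\cdot\rho_i)=
\begin{cases}(p,p')&\text{if $i$ is even,}\\ (p',p)&\text{if $i$ is odd.}\end{cases}
\end{equation}

\begin{lem}\label{crossing}
A subsemigroup $R$ of an extension $S$ is non-nilpotent if and only if it contains
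\begin{equation}\label{four}
s,\quad t,\quad (g;q,p),\quad (h;q',p')
\end{equation}
for some crossing $(s,t;p,p',q,q')$ of $S$ and some $g,h\in G$.
\end{lem}

\begin{proof}
If $R$ contains these elements, take $x=(g;q,p)$ and $y=(h;q',p')$ in (\ref{alternate}). All $\lambda_i$ and $\rho_i$ have rank one, so $\lambda_i\neq\rho_i$ for every $i$.

Conversely, take a witness in $R$. As $S/M$ is nilpotent, $x$ and $y$ lie in $M$, say $x=(g;q,p)$ and $y=(h;q',p')$. Since $\lambda_1,\rho_1,\lambda_2,\rho_2$ are nonzero,
$$p\cdot z_1=q',\quad p'\cdot z_1=q,\qquad p\cdot z_2=q,\quad p'\cdot z_2=q'.$$
Suppose $p=p'$. Then $q=q'$, and all $\lambda_i,\rho_i$ have their nonzero entry in position $(q,p)$. These entries obey Malcev's recursion in $G$, with the $(p,q)$-entry of $\mu(z_i)$ in place of $z_i$. As $G$ is nilpotent we get $x=y$, a contradiction. So $p\neq p'$, and we may take $s=z_2$ and $t=z_1$. If one of these is an adjoined identity, then the other is a swap of $p$ and $p'$, and we replace the identity by the square of that swap.
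\end{proof}

For a subset $X$ of an extension, let $\cG(X)$ be the directed graph on $V$ that has an edge from $i$ to $j$ of \emph{weight} $\mu(s)_{ij}$ for every $s\in X$ with $\mu(s)_{ij}\neq\theta$. \emph{Paths} are directed, may repeat vertices and may have length zero. A \emph{walk} may also traverse an edge backwards, which inverts its weight. The weight of a walk is the product of the weights along it. If the graph is connected, then the weights of the closed walks at a vertex form a subgroup of $G$, which up to conjugacy does not depend on the vertex. We call the graph \emph{full} if it is connected and this subgroup is $G$.

These are standard notions for voltage graphs \cite{GT}. After conjugating by a diagonal matrix we may assume that the edges of a given spanning tree have weight $1$. The graph is then full precisely when the remaining weights generate $G$.

\begin{lem}\label{generate}
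Let $X$ be a subset of an extension with $\abs{V}\geq2$. If $M\subseteq\langle X\rangle$, then $\cG(X)$ is strongly connected and full. The converse holds if $X$ contains a nonzero element of $M$.
\end{lem}

\begin{proof}
A factorization of $(g;i,j)$ over $X$ gives a path from $i$ to $j$ of weight $g$. This proves the first statement.

Now let $\cG(X)$ be strongly connected and full. Consider an edge from $i$ to $j$ of weight $g$, and a path from $j$ to $i$ of weight $h$. From these we get a path from $j$ to $i$ of weight $h(gh)^{\abs{G}-1}=g^{-1}$. So every walk can be replaced by a path with the same ends and weight, and any two vertices are joined by paths of all weights. Let $x=(h;k,l)\in X$. Let $u$ be the product along a path from $i$ to $k$ of weight $gh^{-1}$, and $v$ the product along a path from $l$ to $j$ of weight $1$. Then $uxv=(g;i,j)$. Finally, $\theta$ is a product of two nonzero elements of $M$.
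\end{proof}

\begin{lem}\label{criterion}
An extension $S$ is minimal non-nilpotent if and only if it has a crossing and every crossing $(s,t;p,p',q,q')$ satisfies the following conditions:
\begin{enumerate}
\item[(i)] $S\setminus M\subseteq\langle s,t\rangle$;
\item[(ii)] every vertex of $\cG(\{s,t\})$ lies on a path from $P$ to $Q$;
\item[(iii)] $\cG(\{s,t\})$ is full.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{crossing}, $S$ is minimal non-nilpotent exactly when it has a crossing and every set $X$ of the form (\ref{four}) generates $S$. As $M$ is an ideal, $S\setminus M\subseteq\langle X\rangle$ is equivalent to (i). It remains to apply Lemma~\ref{generate} to $\cG(X)$, which arises from $\cG(\{s,t\})$ by adding an edge from $q$ to $p$ of weight $g$ and an edge from $q'$ to $p'$ of weight $h$.

In $\cG(X)$ the vertices of $P\cup Q$ are reachable from each other, so (ii) implies that $\cG(X)$ is strongly connected. Conversely, let $\cG(X)$ be strongly connected and let $i\in V$. Take a path from $p$ to $i$ and keep the part after its last new edge. Take a path from $i$ to $q$ and keep the part before its first new edge. Together these give (ii).

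Assume (ii). Then $\cG(\{s,t\})$ is connected. If it is full, then so is $\cG(X)$ for all $g,h$. If it is not, choose for $g$ and $h$ the weights of walks in $\cG(\{s,t\})$ from $q$ to $p$ and from $q'$ to $p'$. The new edges then give no new weights of closed walks, and $\cG(X)$ is not full.
\end{proof}

\section{Two types of extensions}

We first treat the extensions that contain a swap. Let $0\leq j<k$ be integers, and let $G=\langle g\rangle$ and $\langle u\rangle$ be cyclic groups of orders $2^j$ and $2^k$. Put $V=\{1,2\}$ and
\begin{equation}\label{swapmatrix}
\mu(u)=\begin{pmatrix}\theta&1\\ g&\theta\end{pmatrix}.
\end{equation}
The square of this matrix is the scalar matrix $g$, so $\mu$ extends to a homomorphism on $\langle u\rangle$. Let $U_3(k,j)$ be the disjoint union of $B_V(G)$ and $\langle u\rangle$, with $xv=x\mu(v)$ and $vx=\mu(v)x$ for $x\in B_V(G)$ and $v\in\langle u\rangle$. It is an extension of order $2^k+2^{j+2}+1$. The first part of the proof below follows \cite[Lemma 3.1]{JS}.

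\begin{lem}\label{swap}
The minimal non-nilpotent extensions that contain a swap are, up to isomorphism, the semigroups $U_3(k,j)$. These are pairwise non-isomorphic.
\end{lem}

\begin{proof}
Let $S$ be such an extension, with a swap $u$. Apply Lemma~\ref{criterion} to the crossing formed by $u^2$ and $u$. No edge leaves the two interchanged points, so $\abs{V}=2$ by (ii). All powers of $u$ have rank two, so $S\setminus M=\langle u\rangle$ by (i). For odd $r$ the element $u^r$ is also a swap, whence $\langle u^r\rangle=\langle u\rangle$. Taking $r=3$ shows that $\langle u\rangle$ is a group. Its order is even and has no odd prime factor, so it equals $2^k$ with $k\geq1$.

We may normalize $\mu(u)$ to the form (\ref{swapmatrix}), and then $G=\langle g\rangle$ by (iii). The matrix $\mu(u)^{2^k}$ is an idempotent of rank two, hence the identity matrix. So $g^{2^{k-1}}=1$, and $S\cong U_3(k,j)$ for some $j<k$.

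Conversely, every crossing of $U_3(k,j)$ involves an odd power $u^r$. This power generates $\langle u\rangle$, and its graph is a cycle through both vertices whose weight $g^r$ generates $G$. So (i)--(iii) hold. Finally, $2^k=\abs{S\setminus M}$ and $2^j=\abs{G}$ are invariants.
\end{proof}

In the absence of swaps, the two elements of a crossing turn out to be uniquely determined. The reason is the following lemma.

\begin{lem}\label{irreducible}
Let $T=\langle a,b\rangle$ be a semigroup acting on $V$ by partial injections, with a crossing $(a,b;p,p',q,q')$ and without swaps. Then no element of $T^1$ maps $Q$ onto $P$, and $a,b\notin T^2$.
\end{lem}

\begin{proof}
If $w$ maps $Q$ onto $P$, then $aw$ and $bw$ induce the two permutations of $P$, so one of them is a swap. This proves the first claim.

By symmetry it suffices to show that $a$ is not the value of a word of length at least two. If $a=b^k$ with $k\geq2$, then $b^{k-1}$ interchanges $q$ and $q'$. Otherwise $a=uav$ for words $u,v$ that are not both empty.

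Suppose $u$ is nonempty. It maps the domain of $a$ injectively into itself, so some power $u^k$ fixes $p$ and $p'$. Write $u^k=cw$ with $c$ a letter. As $c$ maps $P$ onto $Q$, the word $w$ maps $Q$ onto $P$, a contradiction.

Suppose $v$ is nonempty. The inverse of the partial injection $v$ maps the image of $a$ into itself, so some power $v^k$ fixes $q$ and $q'$. Write $v^k=wc$ with $c$ a letter. As $c$ is injective and maps $P$ onto $Q$, again $w$ maps $Q$ onto $P$.
\end{proof}

We now define the data of the classification. Let $G$ be a finite nilpotent group. A \emph{$G$-graph} $\cG$ on $V$ is a homomorphism $\mu:A^+\to\Mon_V(G)$. We view it as the graph with a \emph{$c$-edge} from $i$ to $j$ of weight $\mu(c)_{ij}$ whenever $c\in A$ and this entry is nonzero. Its crossings are those of the action of $A^+$ on $V$. We call $\cG$ \emph{tight} if it has a crossing and, for every crossing $(u,v;p,p',q,q')$,
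\begin{enumerate}
\item[(T1)] $\{u,v\}=\{a,b\}$;
\item[(T2)] every vertex lies on a path from $P$ to $Q$.
\end{enumerate}
By (T1), no word acts as a swap. Tightness does not involve the weights. It is a reachability condition on ordered pairs of vertices, so it can be tested in time polynomial in $\abs{V}$.

Put $M=B_V(G)$. A \emph{cover} of $\cG$ is a homomorphism $\nu:A^+\to N$ into a finite nilpotent semigroup $N=\nu(A^+)\cup\{\theta\}$ with zero such that, for all words $u,v,w$,
\begin{enumerate}
\item[(C1)] $\mu(w)=\theta$ implies $\nu(w)=\theta$, and $\nu(w)=\theta$ implies $\mu(w)\in M$;
\item[(C2)] $\nu(u)=\nu(v)\neq\theta$ implies $\mu(u)=\mu(v)$.
\end{enumerate}
The natural map from $A^+$ to
$$N_0=\bigl(M\cup\mu(A^+)\bigr)/M$$
satisfies (C1) and (C2), and it factors through every cover. So $\cG$ has a cover if and only if $N_0$ is nilpotent. Given a cover, put
$$S(\cG,\nu)=\bigl(M\times\{\theta\}\bigr)\cup\{(\mu(w),\nu(w))\mid w\in A^+\}\subseteq\Mon_V(G)\times N .$$
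This is a semigroup with the ideal $M\times\{\theta\}$, which we identify with $M$. By (C1) and (C2), the second projection induces an isomorphism $S(\cG,\nu)/M\cong N$. The first projection is the representation $\mu$ of Section 2, and by (C1) it sends no nonzero element to $\theta$. Hence $S(\cG,\nu)$ is an extension, of order $\abs{V}^2\abs{G}+\abs{N}$. We also write $a$ and $b$ for the images of the two letters in it.

Two pairs $(\cG,\nu)$ and $(\cG',\nu')$ are \emph{equivalent} if, possibly after interchanging $a$ and $b$ in one of them, the following hold.
\begin{enumerate}
\item[(I1)] There are a bijection $\pi:V\to V'$, an isomorphism $\varphi:G\to G'$ and elements $d_i\in G'$ with
$\mu'(c)_{\pi(i)\pi(j)}=d_i^{-1}\varphi(\mu(c)_{ij})d_j$ for all $c\in A$ and $i,j\in V$, where $\varphi(\theta)=\theta$.
\item[(I2)] There is an isomorphism $\psi:N\to N'$ with $\psi\circ\nu=\nu'$.
\end{enumerate}

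\begin{lem}\label{noswap}
The minimal non-nilpotent extensions without swaps are, up to isomorphism, the semigroups $S(\cG,\nu)$ with $\cG$ tight and full and $\nu$ a cover of $\cG$. Two of these are isomorphic if and only if the pairs are equivalent.
\end{lem}

\begin{proof}
Let $S$ be such an extension. Fix a crossing, call its two elements $a$ and $b$, and put $T=\langle a,b\rangle$. Evaluating words in $S$ makes $\cG=\cG(\{a,b\})$ a $G$-graph, which is full by Lemma~\ref{criterion}(iii). Let $s,t$ be the elements of any crossing of $S$. None of $a,b,s,t$ lies in $M$, so Lemma~\ref{criterion}(i) gives $\langle s,t\rangle=T$. By Lemma~\ref{irreducible} we have $a,b\notin T^2$. Hence $\{s,t\}=\{a,b\}$, and no word of length at least two has value $a$ or $b$. This proves (T1), and (T2) is Lemma~\ref{criterion}(ii).

Let $\nu$ be the evaluation of words in $N=S/M$. It is a cover, because $S$ is an extension and $S=M\cup T$. The map from $S$ to $\Mon_V(G)\times N$ given by $\mu$ and the Rees quotient map is injective, and its image is $S(\cG,\nu)$.

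Conversely, let $\cG$ be tight and full, with a cover $\nu$. Every element of $S(\cG,\nu)$ of rank at least two is the value of a word. So there are no swaps, every crossing is formed by $a$ and $b$, and the conditions of Lemma~\ref{criterion} hold.

If two pairs are equivalent, then the formula in (I1) defines an isomorphism $\Mon_V(G)\to\Mon_{V'}(G')$. Together with $\psi$ it maps $S(\cG,\nu)$ onto $S(\cG',\nu')$.

Finally, let $f:S(\cG,\nu)\to S(\cG',\nu')$ be an isomorphism. It maps the least nonzero ideal $M$ onto $M'$. Fix $o\in V$, and define $\pi$, $\varphi$ and $d_i$ by
$$f(e_i)=e_{\pi(i)},\quad f(g;o,o)=(\varphi(g);\pi(o),\pi(o)),\quad f(1;o,i)=(d_i;\pi(o),\pi(i)).$$
Then $f(g;i,j)=(d_i^{-1}\varphi(g)d_j;\pi(i),\pi(j))$. As $\mu(s)$ is determined by the products $e_ise_j$, the same formula transforms $\mu(s)$ into $\mu'(f(s))$. So $f$ preserves crossings, and therefore maps $\{a,b\}$ onto $\{a,b\}$. This gives (I1), and the map induced on the Rees factors gives (I2).
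\end{proof}

Tight graphs have very few possible shapes. The \emph{core} of a graph is the set of vertices that lie on a closed path of positive length.

\begin{lem}\label{shape}
Let $\cG$ be a tight graph with core $K$.
\begin{enumerate}
\item If $K$ is empty, then $\abs{V}=4$ and the four edges of a crossing, with $P\cap Q=\emptyset$, are the only edges.
\item If $K$ is nonempty, then it is strongly connected. Possibly after interchanging the letters, there is a crossing $(a,b;p,p',q,q')$ with $p,q\in K$ and $V\setminus K\subseteq\{p',q'\}$. If $p'\notin K$, then no edge enters $p'$. If $q'\notin K$, then no edge leaves $q'$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a crossing. There is an edge from each vertex of $P$ to each vertex of $Q$. The letters act as partial injections, so these four edges are the only ones that start in $P$, and the only ones that end in $Q$.

Let $L$ be the set of vertices on paths from $Q$ to $P$; it contains $P\cap Q$. A vertex outside $P\cup Q$ lies on a path from $P$ to $Q$, by (T2). The second vertex of that path is in $Q$ and the last but one is in $P$, so the given vertex is in $L$. Thus $V=L\cup P\cup Q$.

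Suppose an edge enters a vertex $i\in P$. If it starts in $L\cup Q$, then $i$ is reachable from $Q$. If it starts in $P$, then $i\in Q$. In both cases $i\in L$. So no edge enters $P\setminus L$, and dually no edge leaves $Q\setminus L$. Using the edges from $P$ to $Q$, any two vertices of $L$, equal or not, lie on a closed path of positive length inside $L$. Hence $K=L$, and this set is strongly connected.

If $L$ is empty we obtain (1). Otherwise $L$ meets both $P$ and $Q$. Renaming the vertices, and the letters if necessary, we obtain (2).
\end{proof}

We call the graph in (1) the \emph{square}. When both $p'$ and $q'$ lie outside a nonempty core, tightness can be read off from the core as follows.

\begin{lem}\label{attach}
Let $K$ be a strongly connected graph on which $a$ and $b$ act as partial injections. Suppose that $K$ has an $a$-edge from $p$ to $q$, no $b$-edge starting at $p$, and no $b$-edge ending at $q$. Add two vertices $p',q'$, an $a$-edge from $p'$ to $q'$, and $b$-edges from $p$ to $q'$ and from $p'$ to $q$. The resulting graph is tight if and only if $K$ has no crossing and there are no $i\in K$ and $w\in A^*$ such that, inside $K$,
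\begin{equation}\label{bad}
i\cdot bw=p\quad\text{and}\quad q\cdot wb=i\cdot a .
\end{equation}
\end{lem}

\begin{proof}
A crossing inside $K$ violates (T2), as $p'$ is not reachable from $K$. If (\ref{bad}) holds, then $a$ and $bwb$ form a crossing on $\{p',i\}$, violating (T1).

Conversely, assume both conditions. Then $K$ has no crossing even if we allow one of the two words to be empty, since the other would be a swap. The crossing $(a,b;p,p',q,q')$ satisfies (T2), and we show that there is no other. Let $u$ and $v$ induce the two bijections from a two-element set $X$ to $Y$. Then $q'\notin X$ and $p'\notin Y$, and $X$ and $Y$ are not both contained in $K$.

If $p'\in X$ and $q'\notin Y$, then both words begin with $b$. Deleting this letter leaves a crossing in $K$. If $q'\in Y$ and $p'\notin X$, then both words end with $b$, and the same argument applies. So $X=\{p',i\}$ and $Y=\{q',j\}$ with $i,j\in K$, and we may assume that
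$$p'\cdot u=q',\quad i\cdot u=j,\qquad p'\cdot v=j,\quad i\cdot v=q'.$$
Then $u=a$ or $u=bu'b$, and $v=b$ or $v=bwb$, with $u',w\in A^*$.

If $v=b$, then $i=p$. So $u$ cannot begin with $b$, and we have the given crossing. If $v=bwb$ and $u=a$, then (\ref{bad}) holds. If $v=bwb$ and $u=bu'b$, then $u'$ and $w$ induce the two bijections from $\{q,\,i\cdot b\}$ to $\{p,\,q\cdot w\}$, which is a crossing in $K$.
\end{proof}

\section{Main results and examples}

For $m\geq1$, let $\cG$ be the square over the cyclic group of order $m$, where one edge has a generator as its weight and the other three have weight $1$. All words of length at least two act as zero. So the only cover $\nu$ is the one onto the null semigroup $\{a,b,\theta\}$. We put $E_m=S(\cG,\nu)$, a semigroup of order $16m+3$. The semigroup $E_2$ appears in \cite[Section 4]{JS}.

\begin{thm}\label{main}
A finite semigroup $S$ is minimal non-nilpotent if and only if it is isomorphic to one of the following:
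\begin{enumerate}
\item a Schmidt group;
\item $U_1$ or $U_2$;
\item $U_3(k,j)$ with $0\leq j<k$;
\item $S(\cG,\nu)$, where $G$ is a finite nilpotent group, $\cG$ is a tight and full $G$-graph, and $\nu$ is a cover of $\cG$.
\end{enumerate}
The four classes are disjoint. In {\rm(3)} the pair $(k,j)$ is unique, and in {\rm(4)} the pair $(\cG,\nu)$ is unique up to equivalence.

In {\rm(1)--(3)} the least number of generators of $S$ is two. In {\rm(4)}, let $K$ be the core of $\cG$ and let $T=\langle a,b\rangle$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $K=V$. Then $S=T$, and the least number of generators is two.
\item[(b)] $K\neq\emptyset$ and $1\leq\abs{V\setminus K}\leq2$. Then $T$ is nilpotent, and the least number of generators is three.
\item[(c)] $K=\emptyset$. Then $S\cong E_m$ for some $m\geq1$, and the least number of generators is four.
\end{enumerate}
\end{thm}

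\begin{proof}
Schmidt groups, $U_1$ and $U_2$ are clearly minimal non-nilpotent. The classification and the uniqueness now follow from Lemmas~\ref{reduction}, \ref{swap} and~\ref{noswap}. The classes are disjoint because only those in (3) and (4) have a zero, and only those in (3) have a swap.

A monogenic semigroup is nilpotent, so at least two generators are needed. Two suffice in (1) and (2), and by Lemma~\ref{generate} the elements $u$ and $e_1$ generate $U_3(k,j)$.

Consider (4). By Lemma~\ref{shape}, exactly one of the three conditions on $K$ holds. Fix a crossing, chosen as in that lemma. Every generating set $X$ of $S$ contains $a$ and $b$. Indeed, these elements are products of members of $X\setminus M\subseteq T$, and they do not belong to $T^2$ by Lemma~\ref{irreducible}.

(a) As $\cG$ is strongly connected, there are $x,y\in T$ with $q\cdot x=p$ and $q'\cdot y=p'$. If $\lambda_i=\rho_i$ in (\ref{alternate}), then this element maps $Q$ onto $P$, contrary to Lemma~\ref{irreducible}. So $T$ is not nilpotent, and $T=S$ by minimality.

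(b) Now $\cG$ is not strongly connected, so $T\neq S$ by Lemma~\ref{generate}. Hence $T$ is nilpotent and two generators do not suffice. By Lemma~\ref{shape}, adding an edge from $q'$ to $p'$ makes $\cG$ strongly connected. So $a$, $b$ and $(1;q',p')$ generate $S$, by Lemma~\ref{generate}.

(c) Here $\cG$ is the square. We may give three of its edges weight $1$, and then the fourth weight generates $G$. Any two generators of a cyclic group differ by an automorphism, so $S\cong E_m$ with $m=\abs{G}$. The elements (\ref{four}) generate $S$. On the other hand, $S\setminus M=\{a,b\}$, so a third generator adds at most one edge to $\cG$. Then one of $p,p'$ still has no incoming edge. By Lemma~\ref{generate}, three generators do not suffice.
\end{proof}

For a pseudovariety it is natural to ask for minimality among all divisors, that is, among all homomorphic images of subsemigroups.

\begin{cor}\label{divisors}
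The finite non-nilpotent semigroups all of whose proper divisors are nilpotent are the following:
\begin{enumerate}
\item the Schmidt groups whose proper quotients are nilpotent;
\item $U_1$, $U_2$ and $U_3(1,0)$;
\item the semigroups of partial injections $M\cup\mu(A^+)$, where $\mu$ is a tight graph over the trivial group and $N_0$ is nilpotent.
\end{enumerate}
A finite semigroup is nilpotent if and only if none of these divides it.
\end{cor}

\begin{proof}
We need the minimal non-nilpotent semigroups whose proper homomorphic images are nilpotent. Only an extension $S$ requires an argument. Let $\Gamma:S\to\Mon_V(\{1\})$ be obtained from $\mu$ by forgetting the weights. Then $\Gamma(S)$ is an extension with a crossing, so it is not nilpotent by Lemma~\ref{crossing}. Thus $\Gamma$ has to be injective, which leaves exactly the listed cases.

Conversely, let $\Gamma$ be injective, and let a congruence identify distinct elements $s$ and $t$. For some $i,j$, exactly one of $e_ise_j$ and $e_ite_j$ is zero. So the congruence collapses $M$, and the quotient is an image of the nilpotent semigroup $S/M$. The last statement follows by taking a non-nilpotent divisor of least order.
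\end{proof}

Next we show that the covers in Theorem~\ref{main} can contain any finite nilpotent semigroup. For this we need a supply of nilpotent semigroups of monomial matrices.

\begin{lem}\label{translation}
Let $H$ be a finite nilpotent monoid and $\ell$ an odd prime. Let $\nu:A^+\to\Mon_V(H)$ be a homomorphism whose graph has a strongly connected core $K\subseteq\Z/\ell\Z$. Suppose that, inside $K$, each letter acts as the restriction of a translation, all $a$-edges have weight $1$, and there are fewer than $\ell$ $b$-edges. Then $\nu(A^+)$ is nilpotent.
\end{lem}

\begin{proof}
Suppose there is a witness. The elements $\lambda_i,\rho_i$ are regular, and a regular element $s$ satisfies $s=esf$ for idempotents $e,f\in\nu(A^+)$. An idempotent fixes all vertices in its domain, so these vertices lie in $K$. Hence all nonzero entries of $\lambda_i$ and $\rho_i$ lie in $K\times K$. No path leaves $K$ and returns to it, so we may restrict all matrices to $K$.

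Every nonzero element $s$ now acts as the restriction of a unique translation, by $\tau(s)$ say, and $\tau$ is additive on nonzero products. We put $\tau(1)=0$. Thus $\tau(\lambda_i)=\tau(\rho_i)$ for $i\geq1$, and by periodicity also for $i=0$. All $\lambda_i$ and $\rho_i$ have the same positive rank. So all $\lambda_i$ have the domain $X$ of $x$, and all $\rho_i$ have the domain $Y$ of $y$. With $d_i=\tau(\lambda_{i-1})+\tau(z_i)$, the recursion gives
$$X+d_i=Y,\qquad Y+d_i=X.$$
Hence $X+2d_i=X$. As $\ell$ is odd, $X+d_i=X$, and so $X=Y$.

If $X=\Z/\ell\Z$, then $x$ and $y$ are powers of $a$. All their nonzero entries are $1$, so $x=y$. Otherwise every $d_i$ is $0$, because $\ell$ is prime. Fix $j\in X$, and write $[s]$ for the nonzero entry of $s$ in row $j$. Let $h_i$ be the nonzero entry of $z_i$ in row $j+\tau(\lambda_{i-1})$. Then
$$[\lambda_i]=[\lambda_{i-1}]h_i[\rho_{i-1}],\qquad [\rho_i]=[\rho_{i-1}]h_i[\lambda_{i-1}].$$
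As $H$ is nilpotent, $[x]=[y]$. This holds for every $j\in X$, so again $x=y$, a contradiction.
\end{proof}

Let $\ell\geq3$ be odd and let $D\subseteq\Z/\ell\Z\setminus\{0,1\}$. Take $K=\Z/\ell\Z$, with an $a$-edge from every $i$ to $i+1$ and a $b$-loop at every vertex of $D$. Attach $p'$ and $q'$ as in Lemma~\ref{attach}, with $p=0$ and $q=1$, and call the resulting graph $\mathcal{Z}(\ell,D)$.

This graph is tight. Indeed, words act on $K$ by partial translations, and a crossing of two translations on $\{i,i'\}$ would give $2(i-i')=0$. Also, if (\ref{bad}) holds and $w$ translates by $d$, then $i+d=0$ and $1+d=i+1$. So $i=0$, but $0$ has no $b$-edge inside $K$.

Reaching many generators by means of one long cycle is a familiar device in embeddings into two-generated semigroups; see \cite{Neumann,Higgins}. We use it in the next proof, where nilpotency and tightness have to be kept as well.

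\begin{thm}\label{universal}
Let $R$ be a finite nilpotent semigroup and $G$ a finite nilpotent group. There is a minimal non-nilpotent semigroup $S$ with least nonzero ideal $M=B_V(G)$ such that $S\setminus M$ contains a subsemigroup isomorphic to $R$. In particular, a finite semigroup is isomorphic to a proper subsemigroup of a minimal non-nilpotent semigroup if and only if it is nilpotent.
\end{thm}

\begin{proof}
The elements $x,y$ of a witness are distinct and $\mathcal{J}$-related, so neither can be an adjoined identity. Hence $R^1$ is nilpotent, and so is
$$H=G\times R^1=\{h_1,\ldots,h_k\}.$$
Choose a prime $\ell\geq2k+5$ and put $D=\{2,3\}\cup\{2i+3\mid1\leq i\leq k\}$. In $\mathcal{Z}(\ell,D)$ give the $b$-loop at $2i+3$ the weight $h_i$, for $1\leq i\leq k$, and give all other edges the weight $1$. This defines a homomorphism $\nu:A^+\to\Mon_V(H)$. By Lemma~\ref{translation}, $N=\nu(A^+)\cup\{\theta\}$ is nilpotent.

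The domain of $b^2$ is $D$, and $2$ is the only vertex $j\in D$ at which $ab$ is defined. So the word $e=b^2aba^{\ell-1}$ satisfies $\nu(e)=(1;2,2)$, and
\begin{equation}\label{copy}
\nu\bigl(e\,a^{2i+1}\,b\,a^{\ell-2i-1}\bigr)=(h_i;2,2)\qquad(1\leq i\leq k).
\end{equation}
Thus $N\setminus\{\theta\}$ contains a copy of $H$, and hence of $R$.

Projecting all weights to $G$ gives a tight $G$-graph $\cG$, with homomorphism $\mu$. It is full by (\ref{copy}). The matrix $\nu(w)$ determines $\mu(w)$, and the two vanish together, so $\nu$ is a cover of $\cG$. By Theorem~\ref{main}, $S=S(\cG,\nu)$ is minimal non-nilpotent. Since $S/M\cong N$, the set $S\setminus M$ contains a copy of $R$.
\end{proof}

We finish with examples. They show, among other things, that $V\setminus K$ can have $0$, $1$ or $2$ elements when the core is nonempty.

\medskip
{\it An infinite family of excluded divisors.}\\
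Let $n\geq3$ and $V=\{1,\ldots,n\}$, and let $G$ be trivial. Let $b$ send $i$ to $i+1$ for $i<n$, and let $a$ send $1$ to $n$ and $n-1$ to $2$. No edge enters $1$ and none leaves $n$, so a word of length at least two that involves $a$ has rank at most one. The powers of $b$ preserve the order of $V$ and $a$ reverses it. So every crossing consists of $a$ and some $b^j$ on $\{1,n-1\}$, and then $j=1$. Every vertex lies on the $b$-path from $1$ to $n$. Hence the graph is tight, with core $\{2,\ldots,n-1\}$. All long words vanish in $N_0$, so $N_0$ is nilpotent. Therefore
$$W_n=M\cup\{a,b,b^2,\ldots,b^{n-2}\}$$
is a semigroup of order $n^2+n$ as in Corollary~\ref{divisors}. The semigroups $U_3(1,0)$ and $W_3$ are those called $F_7$ and $F_{12}$ in \cite{AS}.

The family $W_n$ can take the place of the semigroups $Y_n$, $n\geq5$, at the end of the arXiv version of \cite{JS}. Those are stated there to be minimal, but they violate Lemma~\ref{criterion}(ii). In the notation of that paper, the elements $s\in Y_n$ for which $n$ is not in the image of $\Gamma(s)$ form a proper subsemigroup. It contains $w$, $v$ and all $(e;i,j)$ with $i,j\leq4$, so it is not nilpotent.

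\medskip
{\it The minimal semigroups of type $U_4$.}\\
Let $\cG$ be tight with $\abs{V}=3$. Then $P$ and $Q$ share exactly one vertex, say $p=q$. The only possible further edges go from $q'$ to $p'$. If there were such a $c$-edge, then $ac$ and $bc$ would form a crossing. So $\cG$ is the graph of $W_3$, with weights. We may give both $b$-edges weight $1$, and then $\cG$ is full exactly when the weights of the two $a$-edges generate $G$.

A word with three occurrences of $b$ acts as zero. By the remark after Lemma~\ref{witness}, every finite $N$ satisfying (C1) and (C2) is therefore nilpotent. The defining relations of type $U_4$ in \cite{JS} say that the words acting as zero are zero. Consequently, a semigroup of type $U_4$ is minimal non-nilpotent if and only if the two normalized weights generate $G$. The groups that occur are precisely the finite nilpotent groups with at most two generators.

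\medskip
{\it A graph with one vertex outside the core.}\\
Let $G$ be trivial and let
$$a:\;0\mapsto1\mapsto2\mapsto3,\qquad b:\;2\mapsto1\mapsto0\mapsto3 .$$
The letters form a crossing from $\{0,2\}$ to $\{1,3\}$. Their remaining action on two-element sets is
$$\{0,1\}\xrightarrow{a}\{1,2\}\xrightarrow{b}\{0,1\},\qquad \{0,1\}\xrightarrow{b}\{0,3\},\qquad\{1,2\}\xrightarrow{a}\{2,3\}.$$
As $ab$ fixes $0$ and $1$, there is no other crossing, and the graph is tight. Its core is $\{0,1,2\}$. By Lemma~\ref{translation} with $\ell=3$, it has a cover.

\medskip
{\it A strongly connected graph.}\\
Let $G$ be trivial and let
$$a:\;1\mapsto2,\quad 3\mapsto4\mapsto5\mapsto3,\qquad b:\;3\mapsto2\mapsto1\mapsto4 .$$
This graph is strongly connected, and the letters form a crossing from $\{1,3\}$ to $\{2,4\}$. Their remaining action on two-element sets consists of the path
$$\{1,5\}\xrightarrow{a}\{2,3\}\xrightarrow{b}\{1,2\}\xrightarrow{b}\{1,4\}\xrightarrow{a}\{2,5\}$$
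and an $a$-cycle through the three two-element subsets of $\{3,4,5\}$. As $a^3$ fixes $3$, $4$ and $5$, the graph is tight. The words of rank at least two are the powers of $a$ and the factors of $abba$. So words with three occurrences of $b$ vanish in $N_0$, and $N_0$ is nilpotent. By Theorem~\ref{main}(a), the partial injections $a$ and $b$ generate a minimal non-nilpotent semigroup. In particular, the two-generated part $T$ cannot always be taken nilpotent, contrary to the sentence preceding \cite[Corollary 4.2]{JS}.

\medskip
{\it A tight and full graph without a cover.}\\
Take $\mathcal{Z}(9,\{2,5,8\})$ over the group $G=\{1,g\}$ of order two. Give the $b$-loop at $2$ the weight $g$ and all other edges the weight $1$. The matrices $\mu(b^3)$ and $\mu(b^2a^3)$ have rank three, and they generate the wreath product of $G$ by a cyclic group of order three. This group is not nilpotent, so neither is $N_0$. Hence the existence of a cover in Theorem~\ref{main} does not follow from the conditions on the graph.

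\end{document}
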